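\documentclass[prb,amsmath,amssymb]{revtex4}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\gue}{\text{GUE}}
\newcommand{\lue}{\text{LUE}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Corrections to the eigenvalue density of the GUE and LUE from a chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the large $N$ expansions, due to Garoni, Forrester and Frankel, of the
eigenvalue density of the Gaussian and Laguerre unitary ensembles in the bulk and at the soft edge.
The Laguerre density is written in terms of $f'^2-ff''$, where $f$ is a single contour integral whose
phase and amplitude are real on the real axis. The Gaussian density is a sum of two Laguerre densities.
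Both corrections then follow from the chain rule for $f'^2-ff''$, applied to the cosine in the bulk and
to the Airy function at the edge. In the bulk only the leading saddle point coefficient has to be
evaluated, and at the edge only one derivative of the integrand.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of an $N\times N$ matrix from the Gaussian unitary ensemble (GUE) or the Laguerre
unitary ensemble (LUE) have a joint probability density proportional to
\begin{equation}
\prod_{l=1}^N\omega_N(x_l)\prod_{1\le j<k\le N}(x_k-x_j)^2,
\qquad
\omega_N(x)=
\begin{cases}
e^{-2Nx^2},\quad x\in\mathbb{R},&\gue,\\
x^{\alpha}e^{-4Nx},\quad x>0,&\lue,
\end{cases}
\end{equation}
where $\alpha>-1$ is fixed. Our subject is the one-variable marginal $\rho_N(x)$, called the density.
The bulk is the interval $-1<x<1$ for the GUE and $0<x<1$ for the LUE. There $\rho_N$ converges to a
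limit $\rho$ with distribution function $P$, given by \cite{ForresterBook}
\begin{equation}
\rho(x)=
\begin{cases}
\dfrac{2}{\pi}\sqrt{1-x^2},&\gue,\\[2mm]
\dfrac{2}{\pi}\sqrt{\dfrac1x-1},&\lue,
\end{cases}
\qquad
P(x)=
\begin{cases}
1+\dfrac{x}{2}\rho(x)-\dfrac1\pi\arccos x,&\gue,\\[2mm]
1+x\rho(x)-\dfrac2\pi\arccos\sqrt{x},&\lue.
\end{cases}
\label{limits}
\end{equation}
Within a distance $O(N^{-2/3})$ of the soft edge $x=1$, the rescaled density converges instead to
\cite{Forrester93}
\begin{equation}
R(\xi):=\ai'(\xi)^2-\xi\ai(\xi)^2.
\end{equation}

Garoni, Forrester and Frankel \cite{GFF} found the corrections to both limit laws. Their theorem is
restated below as Propositions \ref{bulk prop} and \ref{edge prop}. They apply the saddle point method
to a double contour integral. This requires Taylor expansions in two variables, carrying two auxiliary
parameters, to second order in the bulk and to fourth order at the edge, with the coefficients then
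evaluated for each ensemble.

Parts of the theorem have other derivations. In the bulk, Kalisch and Braak \cite{KalischBraak} had
treated the GUE by supersymmetry, and Desrosiers and Forrester \cite{DF} obtained the oscillatory terms
for even $\beta$ from $\beta$-fold integrals. At the edge, Choup \cite{Choup} and Bornemann
\cite{Bornemann1,Bornemann2} expand the kernel using higher order asymptotics of the Hermite and
Laguerre functions. Forrester, Rahman and Shen \cite{FRS} characterize the edge corrections through a
third order differential equation. Liu, Mao and Zhang \cite{LMZ} use Riemann--Hilbert analysis for a
class of potentials that includes the GUE. These works go beyond Ref.~\cite{GFF} in directions that we
do not pursue.

The purpose of this paper is to prove the whole theorem in a way that avoids nearly all computation of
higher order terms. For a function $f$ of one variable put $\T[f]:=f'^2-ff''$. Since
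$\T[f]=-f^2(\log f)''$, there is a chain rule
\begin{equation}
\T[A\cdot(F\circ\theta)]
=A^2\Big\{\theta'^2\,\T[F](\theta)-\theta''\,F(\theta)F'(\theta)-(\log A)''F(\theta)^2\Big\},
\qquad A>0,
\label{chain}
\end{equation}
which, being a polynomial identity in $F,F',F''$, holds also at the zeros of $F$. Note that
$\T[\cos]=1$ and $\T[\ai]=R$. The proof rests on three observations.
\begin{enumerate}
\item The LUE density is, up to an explicit factor, $\T[f]$ for one Laguerre function $f$. Hence
(\ref{chain}) produces the corrections, with $F=\cos$ in the bulk and $F=\ai$ at the edge.
\item In terms of the large parameter $\lambda=2N+\alpha$, the function $f$ is a Fourier integral with
real phase and real amplitude. Its first saddle point correction in the bulk is therefore a pure phase
shift, whose value is never needed.
\item To the required order the result depends on $N$ and $\alpha$ only through $\lambda$. The
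$\alpha$-dependent terms for the LUE, and both expansions for the GUE, then follow by shifting $\lambda$.
\end{enumerate}

The separate ingredients are classical, and only their combination is offered as new. Integrals
equivalent to ours, with the same large parameter, are standard in the uniform asymptotics of Laguerre
polynomials \cite{FrenzenWong}. Absorbing corrections into the amplitude and argument of a cosine or
Airy function is the idea of the Liouville--Green and Langer approximations \cite{Olver}, which were
applied to fermion densities in Ref.~\cite{Ribeiro}. The benefit of centering the LUE edge by means of
$2N+\alpha$ is known from Refs.~\cite{Choup,Bornemann2,FRS}. For the splitting of the GUE into two
Laguerre ensembles see Ref.~\cite{EdelmanLaCroix}. We assume no asymptotic result on orthogonal
polynomials or random matrices.

Section \ref{sec integral} derives the exact formula for the density and chooses the contours. The bulk
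is treated in Section \ref{sec bulk} and the soft edge in Section \ref{sec edge}, which completes the
proof. Section \ref{sec higher} is a supplement on the terms of higher order.

\section{Single integral expression for $\rho_N(x)$}
\label{sec integral}

For any real $\beta$, the Laguerre polynomial $L_n^{(\beta)}(y)$ is the coefficient of $z^n$ in
$(1+z)^{n+\beta}e^{-yz}$. Writing $L_k=L_k^{(\alpha)}$, the Christoffel--Darboux formula \cite{Szego} reads
\begin{equation}
K_n^{(\alpha)}(y):=y^\alpha e^{-y}\sum_{k=0}^{n-1}\frac{k!\,L_k(y)^2}{\Gamma(k+\alpha+1)}
=\frac{n!\;y^\alpha e^{-y}}{\Gamma(n+\alpha)}\,\big(L_{n-1}'L_n-L_n'L_{n-1}\big).
\label{CD}
\end{equation}
As is well known \cite{ForresterBook}, $N\rho_N$ equals $\omega_N$ times the sum of the squares of the
first $N$ orthonormal polynomials. For the LUE this says $\rho_N(x)=4K_N^{(\alpha)}(4Nx)$. For the weight
$e^{-r^2}$, the substitution $y=r^2$ shows that the orthogonal polynomials are $L_k^{(-1/2)}(r^2)$ and
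$rL_k^{(1/2)}(r^2)$. Thus for the GUE and $x\neq0$,
\begin{equation}
\rho_N(x)=2|x|\Big[K^{(-1/2)}_{\lceil N/2\rceil}(2Nx^2)+K^{(1/2)}_{\lfloor N/2\rfloor}(2Nx^2)\Big].
\label{split}
\end{equation}
The two values of $2n+\alpha$ occurring here are $N\pm\frac12$, whatever the parity of $N$. Suppressing
$\alpha$ from the notation, define
\begin{equation}
\lambda:=2n+\alpha,\qquad
\sigma_\lambda(x):=4K_n^{(\alpha)}(2\lambda x),\qquad
D_{M,\delta}(x):=\sigma_{M+\delta}\Big(\frac{Mx}{M+\delta}\Big).
\end{equation}
Then
\begin{equation}
\rho_N(x)=
\begin{cases}
\frac12|x|\,\big[D_{N,1/2}(x^2)+D_{N,-1/2}(x^2)\big],&\gue,\\[1mm]
D_{2N,\alpha}(x),&\lue,
\end{cases}
\label{reduction}
\end{equation}
so it suffices to expand $\sigma_\lambda$ for fixed $\alpha$.

Let $\C$ be any V-shaped contour, symmetric about the imaginary axis and oriented from left to right,
whose arms rise from a vertex on the segment $(-i,0]$. With principal branches, set
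\begin{equation}
f(x):=\frac1{2\pi}\int_{\C}e^{i\lambda\Phi(v,x)}(1+v^2)^{\alpha/2-1}\,dv,
\qquad
\Phi(v,x):=xv-\arctan v .
\label{f}
\end{equation}
We shall also use the fact that the gamma function ratio has a complete expansion in $1/z$ as
$z\to+\infty$, beginning \cite{TricomiErdelyi}
\begin{equation}
\frac{\Gamma(z+a)}{\Gamma(z+b)}=z^{a-b}\Big[1+\frac{(a-b)(a+b-1)}{2z}+O(z^{-2})\Big].
\label{gamma}
\end{equation}

\begin{lemma}\label{exact lemma}
For $x>0$,
\begin{equation}
\sigma_\lambda(x)=\frac{2\kappa}{\lambda}\,x^\alpha\,\T[f](x),
\qquad
\kappa:=\Big(\frac\lambda2\Big)^{\alpha-1}
\frac{\Gamma(\frac\lambda2+1-\frac\alpha2)}{\Gamma(\frac\lambda2+\frac\alpha2)}=1+O(\lambda^{-2}).
\label{exact}
\end{equation}
\end{lemma}

\begin{proof}
Let $p=L_n^{(\alpha-1)}$. The definition of the Laguerre polynomials gives $L_n=p+L_{n-1}$ and
$p'=-L_{n-1}$, so the last factor in (\ref{CD}) is $\T[p]$. By (\ref{chain}),
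$e^{-y}\T[p]=\T[e^{-y/2}p]$. Next, write $p$ as a Cauchy integral around $z=0$ and put $z=-(1+iv)/2$:
\[
e^{-y/2}p(y)=\frac{(-1)^n2^{1-\alpha}}{2\pi}\oint e^{iyv/2}\,\frac{(1-iv)^{n+\alpha-1}}{(1+iv)^{n+1}}\,dv .
\]
The loop encircles $v=i$, and can be opened out to $\C$ because $e^{iyv/2}$ decays exponentially above
$\C$. Since $(1-iv)/(1+iv)=e^{-2i\arctan v}$, the right side at $y=2\lambda x$ is
$(-1)^n2^{1-\alpha}f(x)$. Therefore
\[
\sigma_\lambda(x)=\frac{4\,n!}{\Gamma(n+\alpha)}\,(2\lambda x)^\alpha\,
\frac{4^{1-\alpha}}{(2\lambda)^2}\,\T[f](x),
\]
which is (\ref{exact}). The estimate for $\kappa$ is the case $a+b=1$ of (\ref{gamma}).
\end{proof}

\subsection*{Saddle points and contours}

For $0<x\le1$ the saddle points of $\Phi$ are $v=\pm\nu$, where
\begin{equation}
\nu(x):=\sqrt{\frac1x-1},\qquad
\phi(x):=\Phi(\nu,x)=x\nu-\arccos\sqrt x,\qquad
\phi'=\nu,\qquad
\partial_v^2\Phi(\nu,x)=2x^2\nu .
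\label{saddle}
\end{equation}
One family of contours serves for both the bulk and the edge. Let $\C_x$ be given by
$\im v=\sqrt x\,(|\re v|-\nu)$. It passes through $\pm\nu$, and its vertex is $-i\sqrt{1-x}$.

\begin{lemma}\label{contour lemma}
For $0<x\le1$ we have $\im\Phi(v,x)>0$ at every point of $\C_x$ other than $\pm\nu$.
\end{lemma}

\begin{proof}
Put $u=2x\im v$ and $m=x(1+|v|^2)$, so that $2\im\Phi=u-\artanh(u/m)$. If $u<0$, then $|v|\le\nu$. Hence
$m\le1$ and $\artanh(|u|/m)>|u|$. If $u>0$, then $|\re v|\ge\nu+\im v$. Hence
$m\ge1+2x(\im v)^2\ge1+u^2/2\ge\sqrt{1+u^2}$, and
$u/m\le u/\sqrt{1+u^2}<\sinh u/\sqrt{1+\sinh^2u}=\tanh u$.
\end{proof}

\section{Bulk expansion for the GUE and LUE}
\label{sec bulk}

The following leading order formula is all that we need to know about $f$ in the bulk. The point is that
its amplitude is automatically correct to second order.

\begin{lemma}\label{bulk lemma}
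Near any $x_0\in(0,1)$, and for large $\lambda$, we can write $f=A\cos\theta$ with $A>0$ and
\begin{equation}
\log A=-\tfrac12\log(\pi\lambda\nu x^\alpha)+O(\lambda^{-2}),\qquad
\theta=\lambda\phi+\frac\pi4+O(\lambda^{-1}).
\label{amplitude phase}
\end{equation}
The errors are uniform in $x$ and keep their order when differentiated in $x$.
\end{lemma}

\begin{proof}
Take $\C=\C_{x_0}$ and let $f_+$ be the contribution of its right arm. For real $x$ the symmetry
$v\mapsto-\bar v$ gives $f=2\re f_+$. Now let $x$ range over a small complex disc about $x_0$. By
(\ref{saddle}), the equation $\Phi(v,x)=\phi(x)+s^2$ defines a change of variable $v=v(s,x)$ near $s=0$,
with $v(0,x)=\nu$ and $\partial_sv(0,x)=1/(x\sqrt\nu)$. The new amplitude
\[
b(s,x):=(1+v^2)^{\alpha/2-1}\,\partial_sv,\qquad b(0,x)=(\nu x^\alpha)^{-1/2},
\]
is analytic in both variables and is real when they are real.

Fix a short segment of the arm centered at $\nu(x_0)$. On the rest of the arm
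$\im[\Phi(v,x)-\phi(x)]\ge c(1+|v|)$ for some $c>0$. For $x=x_0$ this follows from Lemma
\ref{contour lemma} and the linear growth of $\im\Phi$, and it persists on a small enough disc. In the
$s$-plane the segment runs from the open third quadrant to the open first quadrant, and $\im s^2>0$ in
both. It can therefore be replaced by a fixed segment $e^{i\pi/4}[-\eta,\eta]$ at an exponentially small
cost. Taylor expansion of $b$ then gives, uniformly in the disc,
\begin{equation}
2f_+e^{-i\lambda\phi-i\pi/4}
=\frac1\pi\int_{-\eta}^{\eta}e^{-\lambda t^2}b(e^{i\pi/4}t,x)\,dt+O(e^{-c'\lambda})
=\frac1{\sqrt{\pi\lambda}}\Big[b(0,x)+\frac{i\,\partial_s^2b(0,x)}{4\lambda}+O(\lambda^{-2})\Big].
\label{laplace}
\end{equation}
The bracket equals $b(0,x)\exp(i\gamma(x)/\lambda+E)$, where $\gamma=\partial_s^2b(0,x)/(4b(0,x))$ is real
for real $x$, and $E=O(\lambda^{-2})$ is analytic in $x$. By Cauchy's estimates the derivatives of $E$
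are $O(\lambda^{-2})$ on a smaller disc. Take $A$ and $\theta$ to be the modulus and argument of $2f_+$.
\end{proof}

Now apply (\ref{chain}) with $F=\cos$. By Lemma \ref{exact lemma},
\begin{equation}
\sigma_\lambda=\frac{2\kappa}{\lambda}\,x^\alpha A^2
\Big\{\theta'^2+\tfrac12\theta''\sin2\theta-(\log A)''\cos^2\theta\Big\}.
\label{bulk exact}
\end{equation}
By Lemma \ref{bulk lemma}, the prefactor is $2(1+O(\lambda^{-2}))/(\pi\lambda^2\nu)$, and the braces
contain $\lambda^2\nu^2+\frac12\lambda\nu'\cos2\lambda\phi+O(1)$. Since $\nu'/\nu=-1/(2x(1-x))$, we obtain
\begin{equation}
\sigma_\lambda(x)=\frac{2\nu}{\pi}-\frac{\cos2\lambda\phi}{2\pi\lambda\,x(1-x)}+O(\lambda^{-2}),
\label{sigma bulk}
\end{equation}
uniformly on compact subsets of $(0,1)$.

It remains to shift $\lambda$. With $\lambda=M+\delta$ and $\delta$ fixed, $D_{M,\delta}(x)$ is the value
of $\sigma_\lambda$ at $x-\delta x/\lambda$. By (\ref{saddle}),
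\[
\lambda\phi(x-\delta x/\lambda)=\lambda\phi(x)-\delta x\nu+O(M^{-1})
=M\phi(x)-\delta\arccos\sqrt x+O(M^{-1}),
\]
and so
\begin{equation}
D_{M,\delta}(x)=\frac{2\nu}\pi+\frac1M\Big[\frac{\delta\,\nu}{\pi(1-x)}
-\frac{\cos(2M\phi-2\delta\arccos\sqrt x)}{2\pi x(1-x)}\Big]+O(M^{-2}).
\label{D bulk}
\end{equation}
For the LUE we put $M=2N$ and $\delta=\alpha$, and note that $2\nu=\pi\rho$ and $2\phi=\pi(P-1)$. For the
GUE with $0<x<1$ we insert (\ref{D bulk}) in (\ref{reduction}). The terms linear in $\delta=\pm\frac12$
cancel and the two cosines average to $x\cos2N\phi(x^2)$, leaving
\begin{equation}
\rho_N(x)=\frac2\pi\sqrt{1-x^2}-\frac{\cos2N\phi(x^2)}{2\pi N(1-x^2)}+O(N^{-2}),
\qquad \phi(x^2)=\pi(P(x)-1).
\label{gue bulk raw}
\end{equation}
Negative $x$ are covered because $\rho_N$ is even and $P(-x)=1-P(x)$. At $x=0$ only the even polynomials
contribute, and the sum telescopes. With $n=\lceil N/2\rceil$, and (\ref{gamma}) applied at $z=n-\frac14$,
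\begin{equation}
\rho_N(0)=\sqrt{\frac2N}\sum_{k=0}^{n-1}\frac{\Gamma(k+\frac12)}{\pi\,k!}
=\frac2\pi\sqrt{\frac2N}\,\frac{\Gamma(n+\frac12)}{\Gamma(n)}
=\frac2\pi\Big(1-\frac{(-1)^N}{2N}\Big)^{1/2}+O(N^{-2}),
\label{origin}
\end{equation}
in agreement with (\ref{gue bulk raw}). This proves the first half of the theorem.

\begin{prop}\label{bulk prop}
Fix $x$ in the bulk, and let $\rho$ and $P$ be given by (\ref{limits}). As $N\to\infty$, the GUE density satisfies
\begin{equation}
\rho_N(x)=\rho(x)-\frac{2\cos[2N\pi P(x)]}{\pi^3\rho(x)^2}\,\frac1N+O(N^{-2}),
\end{equation}
and the LUE density satisfies
\begin{equation}
\rho_N(x)=\rho(x)-\left(\frac{\cos[2N\pi P(x)-2\alpha\arccos\sqrt x\,]}{\pi^3x^2\rho(x)^2}
-\frac{\alpha}{\pi^2x\rho(x)}\right)\frac1N+O(N^{-2}).
\label{lue bulk}
\end{equation}
\end{prop}

Because $2\arccos\sqrt x=\pi[1+x\rho(x)-P(x)]$, equation (\ref{lue bulk}) is the first of the two forms
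of the LUE result in the arXiv version of Ref.~\cite{GFF}. The second form printed there has a misprint:
its term $\alpha/(4(1-x))$ should be $\alpha\rho(x)/(4(1-x))$, which equals $\alpha/(\pi^2x\rho(x))$.

\section{Soft edge expansion for the GUE and LUE}
\label{sec edge}

Put $h=\lambda^{-2/3}$. In (\ref{f}) take $\C=\C_1$, whose arms are $\arg v=\pi/4$ and $\arg v=3\pi/4$,
and substitute $v=\sqrt h\,t$. This gives $\lambda^{1/3}f(1+h\xi)=G(\xi,h)$, where
\begin{equation}
G(\xi,h):=\frac1{2\pi}\int_{\C_1}e^{i\xi t+it^3Q(ht^2)}(1+ht^2)^{\alpha/2-1}\,dt,
\qquad
Q(w):=\int_0^1\frac{u^2\,du}{1+wu^2}=\frac13-\frac w5+\cdots,
\label{G}
\end{equation}
since $v-\arctan v=v^3Q(v^2)$.

\begin{lemma}\label{edge lemma}
For each $L>0$ there is $h_0>0$ such that $G$ is infinitely differentiable on $[-L,L]\times[0,h_0]$. Moreover
\begin{equation}
G(\xi,h)=A\ai(\theta)+O(h^2),\qquad A:=e^{(1/5-\alpha/2)h\xi},\qquad\theta:=\xi-\frac{h\xi^2}5,
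\label{G expansion}
\end{equation}
where the error is uniform in $\xi$ and keeps its order when differentiated in $\xi$.
\end{lemma}

\begin{proof}
On $\C_1$ we have $\im\Phi(v,1)\ge c|v|^3/(1+|v|^2)$ for some $c>0$. Indeed, the ratio of
$\im\Phi(v,1)$ to $|v|^3/(1+|v|^2)$ is positive by Lemma \ref{contour lemma}, and has positive limits at
$0$ and $\infty$. Also $ht^2$ is purely imaginary on $\C_1$, and on the imaginary axis $|1+w|\ge1$ and
all derivatives of $Q$ are bounded. Each derivative in $(\xi,h)$ of the integrand of (\ref{G}) is
therefore bounded by a polynomial in $|t|$ times
\[
\exp\Big(L|t|-\frac{c|t|^3}{1+h_0|t|^2}\Big).
\]
This is integrable when $h_0<c/L$, which proves smoothness.

Differentiating under the integral sign, and using
$\ai^{(k)}(\xi)=\frac1{2\pi}\int_{\C_1}(it)^ke^{i\xi t+it^3/3}dt$, we find $G(\xi,0)=\ai(\xi)$ and
\[
\partial_hG(\xi,0)=\Big(1-\frac\alpha2\Big)\ai''-\frac15\ai^{(5)}
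=\Big(\frac15-\frac\alpha2\Big)\xi\ai-\frac{\xi^2}5\ai'.
\]
Here we used $\ai''=\xi\ai$, and its consequence $\ai^{(5)}=4\xi\ai+\xi^2\ai'$. The function
$A\ai(\theta)$ has the same value and $h$-derivative at $h=0$, so Taylor's theorem gives (\ref{G expansion}).
\end{proof}

Now apply (\ref{chain}) with $F=\ai$, differentiating in $\xi$. We have $(\log A)''=0$,
$(1+h\xi)^\alpha A^2=1+\frac25h\xi+O(h^2)$ and $R'=-\ai^2$. Lemma \ref{exact lemma} therefore gives,
uniformly for bounded $\xi$,
\begin{align}
\frac{\lambda^{1/3}}2\sigma_\lambda(1+h\xi)
&=\kappa\,(1+h\xi)^\alpha\,\T[G]\nonumber\\
&=\big(1+\tfrac25h\xi\big)\Big\{\big(1-\tfrac45h\xi\big)\big(R+\tfrac15h\xi^2\ai^2\big)
+\tfrac25h\ai\ai'\Big\}+O(h^2)\nonumber\\
&=R(\xi)+hR_1(\xi)+O(h^2),
\label{sigma edge}
\end{align}
where
\begin{equation}
R_1(\xi):=\tfrac15\big(3\xi^2\ai(\xi)^2-2\xi\ai'(\xi)^2+2\ai(\xi)\ai'(\xi)\big).
\end{equation}

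Once more it remains to shift $\lambda$. With $\lambda=M+\delta$, the quantity
$D_{M,\delta}(1+\xi M^{-2/3})$ is the value of $\sigma_\lambda$ at $1+h\tilde\xi$, where
\[
\tilde\xi=\frac{\xi M^{1/3}-\delta}{\lambda^{1/3}}=\xi-\delta M^{-1/3}+O(M^{-1}).
\]
Since $R'=-\ai^2$ and $R''=-2\ai\ai'$, it follows that, uniformly for bounded $\xi$,
\begin{equation}
\frac{M^{1/3}}2D_{M,\delta}\Big(1+\frac{\xi}{M^{2/3}}\Big)
=R+\frac{\delta\ai^2}{M^{1/3}}+\frac{R_1-\delta^2\ai\ai'}{M^{2/3}}+O(M^{-1}).
\label{D edge}
\end{equation}
For the LUE we put $M=2N$ and $\delta=\alpha$. For the GUE we take $x=1+\xi/(2N^{2/3})$ in
(\ref{reduction}), so that (\ref{D edge}) is needed at $\xi+\xi^2/(4N^{2/3})$ and is then multiplied by
$x$. The terms linear in $\delta=\pm\frac12$ cancel, and the coefficient of $N^{-2/3}$ is
\[
R_1-\tfrac14\ai\ai'-\tfrac14\xi^2\ai^2+\tfrac12\xi R
=-\tfrac1{20}\big(3\xi^2\ai^2-2\xi\ai'^2-3\ai\ai'\big).
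\]
This proves the second half of the theorem.

\begin{prop}\label{edge prop}
Fix $\xi\in\mathbb{R}$. As $N\to\infty$, the GUE density satisfies
\begin{equation}
\begin{split}
\frac{N^{1/3}}2\rho_N\Big(1+\frac{\xi}{2N^{2/3}}\Big)
&=\ai'(\xi)^2-\xi\ai(\xi)^2\\
&\quad-\frac{3\xi^2\ai(\xi)^2-2\xi\ai'(\xi)^2-3\ai(\xi)\ai'(\xi)}{20\,N^{2/3}}+O(N^{-1}),
\end{split}
\end{equation}
and the LUE density satisfies
\begin{equation}
\begin{split}
\frac{(2N)^{1/3}}2\rho_N\Big(1+\frac{\xi}{(2N)^{2/3}}\Big)
&=\ai'(\xi)^2-\xi\ai(\xi)^2+\frac{\alpha\ai(\xi)^2}{(2N)^{1/3}}\\
&\quad+\frac{2^{1/3}}{10}\,
\frac{3\xi^2\ai(\xi)^2-2\xi\ai'(\xi)^2+(2-5\alpha^2)\ai(\xi)\ai'(\xi)}{N^{2/3}}+O(N^{-1}).
\end{split}
\end{equation}
\end{prop}

\section{Continuation of the bulk and edge expansions}
\label{sec higher}

It is also observed in Ref.~\cite{GFF} that the expansions continue to all orders, in powers of $1/N$ in
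the bulk and of $N^{-1/3}$ at the edge. The argument above yields this too.

In the bulk, further Taylor terms extend the bracket in (\ref{laplace}) to the asymptotic series
$\sum_k(i/4\lambda)^k\,\partial_s^{2k}b(0,x)/k!$, with remainders analytic in $x$. Together with
(\ref{gamma}) and (\ref{bulk exact}), this expands $\sigma_\lambda$ in powers of $1/\lambda$, each
coefficient being a combination of $1$, $\cos2\lambda\phi$ and $\sin2\lambda\phi$. The shift preserves
this form, with $M$ in place of $\lambda$. For the GUE at $x=0$ one uses (\ref{origin}) and
(\ref{gamma}). At the edge, $G$ is smooth and each $\partial_h^kG(\xi,0)$ is a linear combination of
derivatives of $\ai$. Hence (\ref{D edge}) continues in powers of $M^{-1/3}$, each coefficient being a
quadratic form in $\ai$ and $\ai'$ with polynomial coefficients.

For the GUE, the value $\alpha=\pm\frac12$ attached to a given $\delta$ in (\ref{reduction}) alternates
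with the parity of $N$. This does not affect the higher coefficients, because the right side of
(\ref{exact}) is unchanged by $\alpha\mapsto-\alpha$ at fixed $\lambda$. To see this, let
$q(y)=y^{\alpha+1}L_{n-1}^{(\alpha+1)}(y)$. The standard relations
$q=y^\alpha[(n+\alpha)L_{n-1}-nL_n]$ and $q'=(n+\alpha)y^\alpha L_{n-1}$ turn (\ref{CD}) into
\[
K_n^{(\alpha)}(y)=\frac{\Gamma(n)}{\Gamma(n+\alpha+1)}\,y^{-\alpha}\,\T[e^{-y/2}q].
\]
On the other hand, replace $\alpha$ by $-\alpha$ in (\ref{f}) and put $w=(1+iv)/2$ and $y=2\lambda x$.
Hankel's integral for $1/\Gamma$ evaluates the result as
\[
\frac{e^{-y/2}}{2^{\alpha+1}}\int e^{yw}\frac{(1-w)^{n-1}}{w^{n+\alpha+1}}\,\frac{dw}{2\pi i}
=\frac{(-1)^{n-1}\,\Gamma(n)}{2^{\alpha+1}\,\Gamma(n+\alpha+1)}\,e^{-y/2}q(y).
\]
These two formulas combine to give (\ref{exact}) with $-\alpha$ in place of $\alpha$. Lemmas
\ref{bulk lemma} and \ref{edge lemma} use only the integral (\ref{f}), so the expansions with
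$\alpha=\frac12$ may be used for both terms of (\ref{split}) and for every $N$.

\end{document}
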